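# The Gauss–Green theorem for unbounded divergence-measure fields on sets of finite perimeter: the critical exponent $N-1$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen, Torres and Ziemer proved that a bounded divergence-measure field has a normal trace on the reduced boundary of any set of finite perimeter, and that this trace is a limit of classical fluxes through smooth, almost one-sided approximations. We replace boundedness by a pointwise hypothesis with no uniformity: at each boundary point outside a set of zero capacity, the $L^{N-1}$ means of the field stay bounded as the radius tends to zero. The Gauss–Green formula then holds if and only if an explicit pointwise flux density is integrable. We also extend the approximation theorem, with convergence of perimeters. For every $N\ge3$, the exponent $N-1$ cannot be lowered.

## 1. Introduction

Let $N\ge2$ and let $\Omega\subset\mathbb R^N$ be bounded and open. Let $F\in\mathcal{DM}^1(\Omega)$, that is, $F\in L^1(\Omega;\mathbb R^N)$ and $\mu=\operatorname{div}F$ is a finite measure on $\Omega$. Both $F$ and $\mu$ are extended by zero.

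Let $E\subset\Omega$ have finite perimeter in $\mathbb R^N$. We do not require $E\Subset\Omega$. We write $E^1$ and $E^0$ for the sets of points of density $1$ and $0$, and $\partial^mE=\mathbb R^N\setminus(E^0\cup E^1)$. The reduced boundary is $\partial^*E$, the interior normal is $\nu_E$, and $P$ is the restriction of $\mathcal H^{N-1}$ to $\partial^*E$. Balls are open, and $\omega_k$ is the volume of the unit ball of $\mathbb R^k$.

The normal trace of $F$ is the distribution
$$T(\varphi)=-\int_EF\cdot\nabla\varphi\,dx-\int_{E^1}\varphi\,d\mu,\qquad\varphi\in C_c^1(\mathbb R^N).$$
The Gauss–Green formula is the assertion that $T=fP$ for some $f\in L^1(P)$:
$$\int_{E^1}\varphi\,d\mu+\int_EF\cdot\nabla\varphi\,dx=-\int_{\partial^*E}\varphi f\,d\mathcal H^{N-1}.\tag{GG}$$

### 1.1. Known results

**Bounded fields.** For $F\in L^\infty$ and $E\Subset\Omega$, (GG) is due to Chen–Torres [CT] and Šilhavý [S1]. The main theorem of Chen–Torres–Ziemer [CTZ] obtains $fP$ as the weak* limit of fluxes through smooth surfaces lying almost entirely in $E^1$, with $|f|\le\|F\|_{L^\infty(E)}$. A gap in its approximation lemma was filled by Comi–Torres [CoT]; see also Comi–Payne [CP]. Chen–Li–Torres [CLT] treat $E=\Omega$ for bounded $F$ when $\mathcal H^{N-1}(\partial\Omega\setminus\Omega^0)<\infty$.

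**Unbounded fields.** On open sets the trace is a distributional limit of fluxes [CCT, CIT], but it need not be a measure [S2, I]. Comi–De Cicco–Scilla [CDS] study the case where it is assumed to be a measure. They ask on which generalized boundary it is concentrated, and show that its support lies in a closed set, which here is $\operatorname{spt}P$. De Pauw–Pfeffer [DP] allow singularities on compact sets of finite lower-dimensional Minkowski content.

The best general sufficient conditions that I know for the trace to be a measure are Šilhavý's [S1, S2]. They are
$$\liminf_{r\to0}\int_{\partial^*E}\frac1{r^N}\int_{B(x,r)}|F(y)\cdot\nu_E(x)|\,dy\,d\mathcal H^{N-1}(x)<\infty\tag{1}$$
and, for the trace on an open set $E$ with $d=\operatorname{dist}(\cdot,\partial E)$,
$$\liminf_{r\to0}\frac1r\int_{E\cap\{d<r\}}|F\cdot\nabla d|\,dx<\infty.\tag{2}$$
Irving–Sharif [IS] recently compared these with the precise-majorant condition of Šilhavý and Schuricht, which implies (1). All three conditions require control along the whole boundary at a common sequence of scales.

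### 1.2. New results

Put $\alpha=\frac{N-2}{N-1}$, with the convention $0^0=0$. Let $\Theta_F(x,r)$ be the least $m\in[0,\infty]$ such that
$$\int_D|F|\le m\,r^N\big(|D|/r^N\big)^\alpha\quad\text{for all measurable }D\subset B(x,r).$$
This is the $L^1$ mean of $F$ if $N=2$, and its weak-$L^{N-1}$ mean if $N\ge3$. By Hölder's inequality,
$$\Theta_F(x,r)^{N-1}\le r^{-N}\int_{B(x,r)}|F|^{N-1}.$$
Define the singular set and the exceptional set by
$$\Sigma_F=\Big\{x:\limsup_{r\to0}\Theta_F(x,r)=\infty\Big\},\qquad Z_F=(\Sigma_F\cap\operatorname{spt}P)\cup(E^1\setminus\Omega).$$
We measure exceptional sets with a weighted variant of De Giorgi's $(N-1)$-dimensional measure:
$$\Lambda_F(Y)=\sup_{\delta>0}\ \inf\Big\{\sum_{j=1}^\infty\int(1+|F|)\Big(|\nabla\psi_j|+\frac{\psi_j}\delta\Big):\ 0\le\psi_j\in\operatorname{Lip}_c(\mathbb R^N),\ \sum_j\psi_j>1\text{ on }Y\Big\}.$$
For $x\in\partial^*E$ set
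$$\Phi_F(x,s)=\int_{E\cap\partial B(x,s)}F(y)\cdot\frac{y-x}s\,d\mathcal H^{N-1}(y),\qquad\tau_F(x)=\liminf_{r\to0}\frac N{\omega_{N-1}r^N}\int_0^r|\Phi_F(x,s)|\,ds,$$
$$F_\nu(x)=\limsup_{r\to0}\frac{\int_{E\cap B(x,r)}|F(y)\cdot\nu_E(x)|\,dy}{|E\cap B(x,r)|},\qquad F^+(x)=\limsup_{r\to0}\frac{\int_{E\cap B(x,r)}|F|\,dy}{|E\cap B(x,r)|}.$$

**Theorem 1 (Gauss–Green formula).**

(a) Suppose that $T$ is a measure. Then $T=fP+T^s$, where $T^s\perp P$ is concentrated on $Z_F$, and
$$f(x)=\operatorname*{ess\,lim}_{s\to0}\frac{\Phi_F(x,s)}{\omega_{N-1}s^{N-1}}\quad\text{for }P\text{-a.e. }x.\tag{3}$$
Moreover, $|f|\le F_\nu$ holds $P$-a.e. outside $\Sigma_F$, and $|T|(Y)\le2\Lambda_F(Y)$ for every Borel set $Y$.

(b) Suppose that $\Lambda_F(Z_F)<\infty$. Then $T$ is a measure if and only if $\tau_F\in L^1(P)$. A sufficient condition is $F_\nu\in L^1(P)$.

(c) Suppose that $\Lambda_F(Z_F)=0$. Then (GG) holds with some $f\in L^1(P)$ if and only if $\tau_F\in L^1(P)$. In that case $f$ is given by (3), and $|f|\le F_\nu\le F^+$ holds $P$-a.e.

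For example, let $E\Subset\Omega$ and $F\in L^p$ with $1<p<\infty$. By Lemma 5, the hypothesis of (c) holds whenever
$$\limsup_{r\to0}r^{-N}\int_{B(x,r)}|F|^{N-1}<\infty\tag{4}$$
at all $x\in\partial E$ outside a set of zero $W^{1,p'}$-capacity. The quantity in (4) need not be bounded or integrable in $x$.

**Theorem 2 (one-sided smooth approximation).** Suppose that $\Lambda_F(Z_F)=0$ and $F^+\in L^1(P)$. Let $\sigma$ be any finite positive Borel measure on $\Omega$. Then (GG) holds, and there are smooth open sets $A_k\Subset\Omega$ with the following properties.

(a) $(\sigma+|\mu|+\mathcal L^N)(A_k\triangle E^1)\to0$.

(b) The Gauss–Green formula holds on $A_k$ with the pointwise product $F\cdot\nu_{A_k}$ as trace. The measures $(F\cdot\nu_{A_k})\mathcal H^{N-1}|_{\partial A_k}$ converge weak* to $fP$.

(c) $\mathcal H^{N-1}(\partial A_k)\to\mathcal H^{N-1}(\partial^*E)$ and $\limsup_k\int_{\partial A_k}|F|\,d\mathcal H^{N-1}\le\int F^+dP$.

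(d) $\int_{\partial A_k\setminus E^1}(1+|F|)\,d\mathcal H^{N-1}\to0$.

The exterior version is given in Section 5.

**Theorem 3 (the exponent is sharp).** Let $N\ge3$ and $1\le p<\infty$. There are a bounded open set $E$ of finite perimeter and a compactly supported $F\in L^p(\mathbb R^N;\mathbb R^N)$ with $\operatorname{div}F=0$ such that:

- every point of $\mathbb R^N$ is an $L^q$-Lebesgue point of $F$, for every $1\le q<N-1$;
- $F$ is smooth outside a compact set $\Gamma\subset E^0$, and agrees on $\mathbb R^N\setminus E$ with a bounded continuous field;
- $T=(F\cdot\nu_E)P-\kappa$, where $\kappa$ is a nonzero distribution supported on $\Gamma$.

One can arrange that $\kappa$ is a probability measure, so that $\int_{\partial^*E}F\cdot\nu_E\,d\mathcal H^{N-1}=1$ although $\operatorname{div}F=0$. One can also arrange that $\kappa$ is not a measure.

In these examples $\tau_F$ and $F^+$ are bounded. So Theorem 2 and each part of Theorem 1 fail if $\Sigma_F$ is defined with $L^q$ means for any $q<N-1$.

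**Comparison with earlier work.** If $F$ is bounded and $E\Subset\Omega$, then $Z_F=\emptyset$ and $F^+\le\|F\|_{L^\infty(E)}$. We recover assertions (a)–(g) and (i) of the main theorem of [CTZ], with approximating sets that now depend on $F$. Assertion (h) concerns a fixed mollification of $\chi_E$ and is false in our generality (Section 7).

For bounded $F$ and $E=\Omega$, Theorem 1 and Lemma 5(ii) recover the trace theorem of [CLT]. Section 7 gives fields covered by Theorems 1 and 2 for which (1) and (2) both fail. Conversely, (1) and (2) need no hypothesis on $\Sigma_F$, and we do not claim to subsume them.

**Methods.** Choosing cutoffs by the Sobolev inequality on spheres is an idea I take from Bella–Schäffner [BS]. The use of Baire's theorem goes back to the Looman–Menchoff theorem. Formula (3) is a variant of a formula in [S1]. The duality between weighted variation and vector fields in Section 5 is in the spirit of [BBF].

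## 2. Preliminaries

We use the standard theory of $BV$ functions and of differentiation of measures [AFP, EG]. In particular, $\mathcal H^{N-1}(\partial^mE\setminus\partial^*E)=0$, and every ball $B$ of radius $r$ satisfies
$$\min\{|A\cap B|,|B\setminus A|\}\le Cr\operatorname{Per}(A,B).\tag{5}$$
In Sections 2–5, $C$ depends only on $N$. If the divergence of an integrable field is a Radon measure, it may be tested with compactly supported Lipschitz functions, by mollification.

For $m\in\mathbb N$ let
$$K_m=\{x:\Theta_F(x,r)\le m\text{ for all }r\le1/m\}.$$
These sets are closed by dominated convergence, and their union is $\mathbb R^N\setminus\Sigma_F$. If $x\in K_m$ and $r\le1/m$, then $\int_{B(x,r)}|F|\le Cmr^N$.

**Lemma 4 (adapted cutoffs).** Let $A$ have finite perimeter in $B=B(x,2r)$, and let $\Theta_F(x,2r)\le m$. Put $e=\operatorname{Per}(A,B)+|A\cap B|/r$. There is a measurable set $I\subset(r,2r)$ with $|I|\ge r/2$ and
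$$\int_{A\cap\{|y-x|\in I\}}|F|\,dy\le Cmre.\tag{6}$$
Consequently there is a Lipschitz function $0\le\zeta\le1$, equal to $1$ on $B(x,r)$ and to $0$ outside $B$, such that
$$|\nabla\zeta|\le2/r,\qquad\int_A|F||\nabla\zeta|\le Cme.$$

*Proof.* For smooth $v$, the Sobolev inequality on spheres reads
$$\|v\|_{L^{1/\alpha}(\partial B(x,s))}\le C\int_{\partial B(x,s)}\big(|\nabla v|+|v|/s\big)\,d\mathcal H^{N-1},$$
where $1/\alpha=\infty$ if $N=2$. Apply it to smooth functions converging to $\chi_A$ strictly in $BV(B)$ and almost everywhere. Integrating in $s$ and using Fatou's lemma gives
$$\int_r^{2r}\mathcal H^{N-1}(A\cap\partial B(x,s))^\alpha\,ds\le Ce.$$
The integrand is therefore at most $2Ce/r$ on a set $I$ with $|I|\ge r/2$. The set $D=A\cap\{|y-x|\in I\}$ then satisfies $|D|^\alpha\le2Cr^{\alpha-1}e$. Since $(N-1)\alpha=N-2$,
$$\int_D|F|\le Cm\,r^{N-N\alpha}r^{\alpha-1}e=Cmre.$$
Finally, take $\zeta(y)=|I\cap(|y-x|,\infty)|/|I|$. ∎

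**Lemma 5.**

(i) $\Lambda_F$ is monotone and countably subadditive. If $|G|\le M(1+|F|)$, then $\Sigma_G\subset\Sigma_F$ and $\Lambda_G\le(M+1)\Lambda_F$.

(ii) If $Y\subset K_m$, then $\Lambda_F(Y)\le Cm\mathcal H^{N-1}(Y)$. Hence $\Lambda_F$ vanishes on $\mathcal H^{N-1}$-null sets disjoint from $\Sigma_F$.

(iii) If $|G|\le|F|$ and $\operatorname{div}G$ is a Radon measure on an open set $O$, then $|\operatorname{div}G|(Y)\le\Lambda_F(Y)$ for all Borel $Y\subset O$.

(iv) If $F\in L^p$ with $1<p<\infty$, then $\Lambda_F$ vanishes on sets of zero $W^{1,p'}$-capacity.

*Proof.* Part (i) follows from the definitions.

(ii) Given $\delta,\varepsilon>0$, cover $Y$ by balls $B(x_j,r_j)$ with $x_j\in Y$, $r_j<\min\{\delta,1/(3m)\}$ and $\sum r_j^{N-1}\le C\mathcal H^{N-1}(Y)+\varepsilon$. Take $\psi_j(y)=(3-|y-x_j|/r_j)_+$.

(iii) By inner regularity we may assume that $Y$ is compact. Let $V$ be open with $Y\subset V\Subset O$, and let $\varphi\in C_c^1(V)$ with $|\varphi|\le1$. For any admissible $(\psi_j)$, compactness gives $n$ such that $\psi=\min\{1,\sum_{j\le n}\psi_j\}$ equals $1$ on $Y$. Testing with $\varphi\psi$ gives
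$$\Big|\int_Y\varphi\,d\operatorname{div}G\Big|\le|\operatorname{div}G|(V\setminus Y)+\sum_j\int|F|\big(|\nabla\psi_j|+\|\nabla\varphi\|_\infty\psi_j\big).$$
The infimum of the last sum is at most $\Lambda_F(Y)$. Take the supremum over $\varphi$, then shrink $V$ to $Y$.

(iv) We may assume that the set $Y$ is bounded. There are functions $u$ of arbitrarily small $W^{1,p'}$ norm, supported in a fixed ball, with $u\ge2$ near $Y$. Choose mollifications $u_j$ converging so fast that $\sum_{j\ge1}\|u_j-u_{j-1}\|_{W^{1,p'}}\le2\|u\|_{W^{1,p'}}$, where $u_0=0$. The functions $\psi_j=|u_j-u_{j-1}|$ are admissible. Hölder's inequality finishes the proof. ∎

## 3. The trace on an open set where it is a measure

Write $\beta=\operatorname{div}(\chi_EF)$, a distribution on $\mathbb R^N$, so that $T=\beta-\mu|_{E^1}$. Since $\mu|_{E^1}\perp P$, the distributions $T$ and $\beta$ have the same density with respect to $P$ wherever they are measures.

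**Lemma 6.** Suppose that $\beta$ is a Radon measure on an open set $O$, and let $f=d\beta/dP$ there. Then:

(i) formula (3) holds, and $|f|=\tau_F$, at $P$-a.e. point of $O$;

(ii) on $O$, the measure $T-fP$ is concentrated on $Z_F$;

(iii) $|f|\le F_\nu$ at $P$-a.e. point of $O\setminus\Sigma_F$.

*Proof of (i).* Testing with radial functions gives $\Phi_F(x,s)=\beta(B(x,s))$ for almost all small $s$. Now differentiate $\beta$ with respect to $P$, and use $P(B(x,s))\sim\omega_{N-1}s^{N-1}$ for $x\in\partial^*E$.

*Proof of (ii).* Let $Y\subset O\setminus Z_F$ be a Borel set with $P(Y)=0$. We show that $|T|(Y)=0$.

Near a point $x\notin\operatorname{spt}P\cup Z_F$, the function $\chi_E$ is a.e. constant, and $x\in\Omega$ if the constant is $1$. So $T=0$ near $x$. We may therefore assume that $Y\subset\operatorname{spt}P$, and then $Y\cap\Sigma_F=\emptyset$.

The set $Y\cap\partial^mE$ is $\mathcal H^{N-1}$-null. By Lemma 5(ii) and (iii), $|T|=|\beta|$ vanishes on it. Two sets remain:

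- For $Y'=Y\cap E^0$, put $A=E$ and $\beta'=\beta$ on $O$.
- For $Y'=Y\cap E^1\subset\Omega$, put $A=\mathbb R^N\setminus E$ and $\beta'=\mu-\beta$ on $O\cap\Omega$.

In both cases $\beta'=\operatorname{div}(\chi_AF)$, we have $|T|=|\beta'|$ on $Y'$, and $A$ has density zero at every point of $Y'$.

Suppose that $|\beta'|(Y')>0$. By differentiation with respect to $|\beta'|$, there is a Lebesgue point $x\in Y'$ of the sign $d\beta'/d|\beta'|$ at which $b(r)=|\beta'|(B(x,r))$ satisfies
$$P(B(x,r))=o(b(r)),\qquad\liminf_{r\to0}b(r)/r^N>0.$$
The second property gives radii $r_j\to0$ with $b(2r_j)\le2^{N+1}b(r_j)$, since otherwise $b(r)=O(r^{N+1})$.

Choose $m$ with $x\in K_m$, and let $\zeta_j$ be the cutoff of Lemma 4 for $A$ and $r=r_j$. Using (5), we get
$$b(r_j)-o(b(2r_j))\le\Big|\int\zeta_j\,d\beta'\Big|\le\int_A|F||\nabla\zeta_j|\le CmP(B(x,2r_j))=o(b(2r_j)).$$
This contradicts the choice of $r_j$.

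*Proof of (iii).* Fix a rational $a>0$. By Lusin's theorem, $P$-almost all of $\{F_\nu<a\}\cap O\setminus\Sigma_F$ is covered by countably many Borel sets $K$ of the following kind. For some $m$, we have $K\subset\partial^*E\cap K_m\cap O$, the restriction $\nu_E|_K$ is continuous, and
$$\int_{E\cap B(z,s)}|F\cdot\nu_E(z)|\le\tfrac12a\omega_Ns^N\qquad(z\in K,\ s\le1/m).$$
It suffices to show that $|f|\le a$ a.e. on such a set $K$.

Let $x\in K$ be a $P$-density point of $K$ and a Lebesgue point of $f$, at which $|\beta-fP|$ has zero density with respect to $P$. Assume that $\nu_E(x)=e_N$, write $y=(y',y_N)$, and put
$$\Pi=\{y_N=0\},\qquad V_r(y)=(\chi_EF)(x+ry).$$
By De Giorgi's blow-up theorem, as $r\to0$ the measures $\operatorname{div}V_r$ converge locally weak* to $f(x)\mathcal H^{N-1}|_\Pi$, and their variations converge to $|f(x)|\mathcal H^{N-1}|_\Pi$. Also $\operatorname{dist}(z,(K-x)/r)\to0$ locally uniformly for $z\in\Pi$.

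Fix $\rho\in(0,1)$. It follows that, uniformly for $z\in\Pi$ with $|z|\le2$,
$$\int_{B(z,\rho)}|V_r\cdot e_N|\le\tfrac12a\omega_N\rho^N+o(1),\qquad\int_{B(z,3\rho)}|V_r|\le Cm\rho^N+o(1).\tag{7}$$
Covering with $C\rho^{1-N}$ balls of the second type gives
$$\int_{\{|y'|\le1,\ |y_N|\le2\rho\}}|V_r|\le Cm\rho+o(1).\tag{8}$$

Next cover $Q=\{|y'|\le1,\ -2\rho\le y_N\le-\rho\}$ by finitely many balls of radius $\rho/4$ centred in $Q$. In the doubled balls, the set $(E-x)/r$ has volume and perimeter $o(1)$. The quantity $\Theta$ of the field $F(x+r\,\cdot)$ on these balls stays bounded, because $x\in K_m$. Let $\zeta_i$ be the corresponding cutoffs from Lemma 4, and put $\theta_r=\prod_i(1-\zeta_i)$. Then
$$\theta_r=0\text{ on }Q,\qquad\theta_r=1\text{ on }\{y_N\ge-\rho/2\},\qquad\int|V_r||\nabla\theta_r|=o(1).$$

Let $g:\mathbb R\to[0,1]$ be Lipschitz, equal to $1$ on $[-\rho,0]$ and to $0$ outside $(-2\rho,\rho)$, with
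$$-g'(t)=\frac{2\omega_{N-1}(\rho^2-t^2)^{(N-1)/2}}{\omega_N\rho^N}\qquad(0<t<\rho).$$
For $y_N>0$ this says that $|g'(y_N)|=2\mathcal H^{N-1}(\Pi\cap B(y,\rho))/(\omega_N\rho^N)$. So Fubini's theorem and (7) give
$$\int_{\{|y'|\le1,\ y_N>0\}}|g'(y_N)||V_r\cdot e_N|\le a\omega_{N-1}(1+\rho)^{N-1}+o(1).$$

Let $0\le\phi\le1$ be smooth and supported in the unit ball of $\mathbb R^{N-1}$. Test $\operatorname{div}V_r$ with $\phi(y')g(y_N)\theta_r(y)$, and let $r\to0$. Using (8) for the tangential derivatives, we obtain
$$|f(x)|\int\phi\le a\omega_{N-1}(1+\rho)^{N-1}+Cm\rho\|\nabla\phi\|_\infty.$$
Let $\rho\to0$, and then let $\phi$ increase to $1$ on the unit ball. This gives $|f(x)|\le a$. ∎

**Lemma 7.** Let $h\in W^{1,1}_{\rm loc}(\mathbb R^N)$ with $0\le h\le1$. Suppose that $G=hF\in\mathcal{DM}^1(\Omega)$, and that $\operatorname{div}(\chi_EG)$ is a Radon measure on an open set $O$, with density $f_G$ with respect to $P$. Then
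$$|f_G|\le C\min\{\tau_F,F_\nu\}\quad P\text{-a.e. on }O\setminus\Sigma_F.$$

*Proof.* Lemma 6(iii) gives $|f_G|\le G_\nu\le F_\nu$.

For the other bound, recall [EG] that for $\mathcal H^{N-1}$-a.e. $x$ there is $c\in[0,1]$ with
$$\int_{B(x,r)}\big(|\nabla h|+|h-c|/r\big)=o(r^{N-1}).$$
Take such a point $x\in\partial^*E\cap O\cap K_m$ at which (3) holds for $G$, and fix $\varepsilon>0$.

For each small $r$, the coarea formula and Chebyshev's inequality give $t\in(\varepsilon/2,\varepsilon)$ such that $A=\{|h-c|>t\}$ has $e=o(r^{N-1})$ in Lemma 4. With $I$ as in that lemma, (6) yields
$$\int_I|\Phi_G(x,s)-c\Phi_F(x,s)|\,ds\le\varepsilon\int_{B(x,2r)}|F|+\int_{A\cap\{|y-x|\in I\}}|F|\le Cm\varepsilon r^N+o(r^N).$$
Since $|I|\ge r/2$, formula (3) for $G$ now gives
$$\tfrac12\omega_{N-1}|f_G(x)|r^N\le\int_0^{2r}|\Phi_F(x,s)|\,ds+Cm\varepsilon r^N+o(r^N).$$
Divide by $r^N$, take the lower limit as $r\to0$, and let $\varepsilon\to0$. ∎

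## 4. Proof of Theorem 1

The main step shows that a closed set on which the pointwise bounds are uniform cannot prevent $\beta$ from being a measure. No assumption is made on the size of this set.

**Lemma 8.** Let $S$ be closed, and suppose that $\beta$ is a measure of finite total variation on $\mathbb R^N\setminus S$. Let $O$ be open with $S\cap O\subset K_m$. Assume one of the following:

(i) $O\subset\Omega$;

(ii) $|E\cap B(x,r)|\le\frac34\omega_Nr^N$ for all $x\in S\cap O$ and $r\le1/m$.

Then $\beta$ is a finite measure on $O$.

*Proof.* Fix $\varphi\in C_c^1(O)$ with $|\varphi|\le1$, and let $r<1/(2m)$. Choose a maximal $r$-separated subset $x_1,\dots,x_n$ of $S\cap\operatorname{spt}\varphi$. The balls $B(x_i,r)$ cover $S\cap\operatorname{spt}\varphi$, and the balls $B(x_i,6r)$ have overlap at most $C$.

Write $B_i=B(x_i,2r)$. Put $c_i=0$ if $|E\cap B_i|\le\frac34|B_i|$, and $c_i=1$ otherwise. In case (ii), all the $c_i$ vanish. Applying (5) and Lemma 4 to the set $\{\chi_E\ne c_i\}$, we get cutoffs $\zeta_i$ and the bounds
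$$\int_{B_i}|\chi_E-c_i|\le CrP(B_i),\qquad\int|\chi_E-c_i||F||\nabla\zeta_i|\le CmP(B_i).\tag{9}$$
Define
$$\theta=\prod_i(1-\zeta_i),\qquad u=\sum_ic_i\zeta_i\prod_{j<i}(1-\zeta_j),\qquad u_r=\theta\chi_E+u.$$
At each point $y$, the value $u_r(y)$ is a convex combination of $\chi_E(y)$ and those $c_i$ for which $y\in B_i$. Hence $0\le u_r\le1$, and (9) gives $\|u_r-\chi_E\|_{L^1}\le CrP(\mathbb R^N)$. Therefore $u_rF\to\chi_EF$ in $L^1$ as $r\to0$.

The function $\varphi\theta$ has compact support in $\mathbb R^N\setminus S$. The function $\varphi u$ has compact support in $\Omega$ in case (i), and vanishes in case (ii). So
$$-\int u_rF\cdot\nabla\varphi=\int\varphi\theta\,d\beta+\int\varphi u\,d\mu+\int\varphi F\cdot(\chi_E\nabla\theta+\nabla u).\tag{10}$$

The expression defining $u_r$ is affine in each $\zeta_i$. Thus
$$\chi_E\nabla\theta+\nabla u=\sum_ib_i\nabla\zeta_i,$$
where $b_i$ is the difference between the values of that expression with $\zeta_i$ replaced by $1$ and by $0$. On $B_i$, both values are convex combinations of $\chi_E$ and those $c_j$ for which $B_j$ meets $B_i$. There are two cases.

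- If all these $c_j$ equal $c_i$, then $|b_i|\le|\chi_E-c_i|$ on $B_i$, and (9) applies.
- Otherwise, both $E$ and its complement fill a fixed fraction of $B(x_i,6r)$. Then $r^{N-1}\le CP(B(x_i,6r))$ by (5). In this case we use $|b_i|\le1$ and $\int|F||\nabla\zeta_i|\le Cmr^{N-1}$.

In both cases $\int|F||b_i||\nabla\zeta_i|\le CmP(B(x_i,6r))$. Summing over $i$ and letting $r\to0$ in (10), we obtain
$$|\beta(\varphi)|\le|\beta|(\mathbb R^N\setminus S)+|\mu|(\Omega)+CmP(\mathbb R^N).\qquad∎$$

**Proof of Theorem 1(a).** Apply Lemma 6 with $O=\mathbb R^N$. By Lemma 5(iii),
$$|T|(Y)\le|\beta|(Y)+|\mu|(Y\cap\Omega)\le2\Lambda_F(Y).$$

**Proof of Theorem 1(b).** If $T$ is a measure, then $\tau_F=|f|\in L^1(P)$ by Lemma 6(i). For both sufficiency statements, it is enough to prove that $\beta$ is a measure when
$$J=\int\min\{\tau_F,F_\nu\}\,dP<\infty.$$

*Step 1: cutting off the exceptional set.* Put $Z'=Z_F\cup(\partial^mE\setminus\partial^*E)$. The set $Z'\setminus Z_F$ is $\mathcal H^{N-1}$-null and misses $\Sigma_F$. So $L=\Lambda_F(Z')$ is finite by Lemma 5.

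Given $\delta\in(0,1)$, choose $(\psi_j)$ admissible for $Z'$ with
$$\sum_j\int(1+|F|)\big(|\nabla\psi_j|+\psi_j/\delta\big)\le L+1.$$
Set
$$h=1-\min\Big\{1,\sum_j\psi_j\Big\},\qquad G=hF,\qquad U=\Big\{\sum_j\psi_j>1\Big\}.$$
Then $h\in W^{1,1}_{\rm loc}$, the set $U$ is open and contains $Z'$, and $G=0$ on $U$. Apply the product rule with finite partial sums in place of $\sum_j\psi_j$, and pass to the limit. This shows that $G\in\mathcal{DM}^1(\Omega)$, with
$$|\operatorname{div}G|(\Omega)\le|\mu|(\Omega)+L+1,\qquad\|G-F\|_{L^1}\le\delta(L+1).\tag{11}$$

*Step 2: an a priori bound.* Let $\mathbb R^N\setminus S$ be the largest open set on which $\beta_G=\operatorname{div}(\chi_EG)$ is a Radon measure. Then $S$ misses $U$. Near a point outside $U\cup\operatorname{spt}P$, either $\chi_EG=0$, or the point lies in $\Omega$ and $\chi_EG=G$. Hence $S\subset\operatorname{spt}P\setminus U$.

The trace of $G$ vanishes on $U$, and $Z_G\subset Z_F\subset U$. By Lemma 6(ii), this trace equals $f_GP$ on $\mathbb R^N\setminus S$, with $f_G=0$ on $U$. The set $\partial^*E\setminus U$ misses $\Sigma_F$, so Lemma 7 and (11) give
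$$|\beta_G|(\mathbb R^N\setminus S)\le|\mu|(\Omega)+L+1+CJ.\tag{12}$$

*Step 3: $S$ is empty.* The compact set $S$ misses $\Sigma_F$. Every point of $S\setminus\Omega$ lies in $E^0\cup\partial^*E$, so $E$ has density $0$ or $1/2$ there. Thus $S$ is covered by the countably many closed sets
$$K_m\cap\{x:\operatorname{dist}(x,\mathbb R^N\setminus\Omega)\ge1/m\},$$
$$K_m\cap\{x:|E\cap B(x,r)|\le\tfrac34\omega_Nr^N\text{ for all }r\le1/m\}.$$
Suppose that $S\ne\emptyset$. Baire's theorem gives a ball $O$ centred on $S$ such that $S\cap O$ lies in one of these sets. If it is a set of the first type, shrink $O$ so that $O\subset\Omega$.

Since $|G|\le|F|$ and (12) holds, Lemma 8 applies to $G$. It shows that $\beta_G$ is a measure on $O$, contrary to the definition of $S$.

*Step 4: conclusion.* Since $S=\emptyset$, (12) bounds $|\beta_G|(\mathbb R^N)$ independently of $\delta$. By (11), $\beta_G\to\beta$ as distributions when $\delta\to0$. Hence $\beta$ is a finite measure.

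**Proof of Theorem 1(c).** Combine (a) and (b). If $T$ is a measure, then $|T|(Z_F)=0$. So $T^s=0$, and $f=0$ at $P$-a.e. point of $Z_F$. ∎

## 5. Proof of Theorem 2

Since $F_\nu\le F^+$, Theorem 1 gives (GG). We may assume that $|E|>0$, and we replace $\sigma$ by $\sigma+|\mu|+\mathcal L^N|_\Omega$. Fix $k\in\mathbb N$ and put
$$M=\int F^+dP,\qquad L=kP(\mathbb R^N)+M,\qquad w=(k+|F|)(1+k\chi_{\Omega\setminus E^1})\ \text{ on }\Omega,$$
$$\mathcal C=\Big\{u\in C_c^\infty(\Omega):\int w|\nabla u|\le L\Big\}.$$

*Step 1: $\chi_{E^1}$ lies in the $L^1(\sigma)$-closure of $\mathcal C$.* Suppose not. The set $\mathcal C$ is convex and symmetric. By separation and rescaling, there is $g\in L^\infty(\sigma)$ with
$$\sup_{u\in\mathcal C}\Big|\int gu\,d\sigma\Big|\le L<\int_{E^1}g\,d\sigma.$$
By homogeneity, $|\int gu\,d\sigma|\le\int w|\nabla u|$ for all $u\in C_c^\infty(\Omega)$. The Hahn–Banach theorem in $L^1(w\,dx;\mathbb R^N)$ then gives a field $G$ with $|G|\le w$ and $\operatorname{div}G=g\sigma$ in $\Omega$.

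So $G\in\mathcal{DM}^1(\Omega)$, and $\Lambda_G(Z_G)=0$ by Lemma 5(i). Since $w=k+|F|$ a.e. on $E$, we have $G_\nu\le k+F^+\in L^1(P)$. By Theorem 1, (GG) holds for $G$ with $|f_G|\le k+F^+$. Taking $\varphi=1$ on $\overline\Omega$, we get
$$\int_{E^1}g\,d\sigma=-\int f_G\,dP\le L,$$
a contradiction.

*Step 2: choosing a level set.* Let $\varepsilon\in(0,1/4)$, and take $u\in\mathcal C$ with $\|u-\chi_{E^1}\|_{L^1(\sigma)}<\varepsilon^2$. For $t\in(\varepsilon,1-\varepsilon)$, the set $A=\{u>t\}\Subset\Omega$ satisfies $\sigma(A\triangle E^1)\le\varepsilon$. By the coarea formula and Sard's theorem, for a set of such $t$ of positive measure, $A$ is smooth and
$$\int_{\partial A}w\,d\mathcal H^{N-1}\le L/(1-2\varepsilon).$$

For almost every $t$, $\mathcal H^{N-1}$-almost every point of $\partial A$ is a Lebesgue point of $F$, again by the coarea formula. For almost every $t$ we also have
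$$\int_A\varphi\,d\mu+\int_AF\cdot\nabla\varphi=-\int_{\partial A}\varphi F\cdot\nu_A\,d\mathcal H^{N-1}\quad\text{for all }\varphi\in C_c^1(\mathbb R^N).\tag{13}$$
To see this, test $\mu$ with $\varphi\min\{1,(u-t)_+/s\}$, apply the coarea formula, and let $s\to0$. Lebesgue's differentiation theorem gives (13) for almost every $t$ and a countable $C^1$-dense family of $\varphi$, hence for all $\varphi$.

*Step 3: conclusion.* Let $A_k$ be such a set, with $\varepsilon<1/k$ so small that
$$\mathcal H^{N-1}(\partial A_k)\ge P(\mathbb R^N)-k^{-2},$$
$$k\mathcal H^{N-1}(\partial A_k)+\int_{\partial A_k}|F|+k\int_{\partial A_k\setminus E^1}(k+|F|)\le kP(\mathbb R^N)+M+1/k.$$
The first inequality can be achieved by lower semicontinuity of perimeter. Subtracting $k$ times the first from the second gives
$$\int_{\partial A_k}|F|+k\int_{\partial A_k\setminus E^1}(k+|F|)\le M+2/k.$$
These three inequalities prove (c) and (d), and (a) holds by construction.

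By (a) and (13), the flux measures converge to $T=fP$ as distributions. Their masses are bounded by (c), so they converge weak*. This proves (b). ∎

**The exterior version.** Suppose that $E\Subset\Omega$ and $\Lambda_F(Z_F)=0$. Define $F^-$ like $F^+$, with $\mathbb R^N\setminus E$ in place of $E$, and assume that $F^-\in L^1(P)$.

Choose a smooth open set $D$ with $E\Subset D\Subset\Omega$, and $\xi\in C_c^\infty(D)$ equal to $1$ near $\overline E$. Theorem 1, applied to $\xi F$ and $D\setminus E$, gives
$$\int_{\Omega\setminus E^0}\varphi\,d\mu+\int_EF\cdot\nabla\varphi=-\int\varphi f_e\,dP,\qquad|f_e|\le F^-.$$
Now repeat the proof above, using this formula for $G$ and the weight $(k+|F|)(1+k\chi_{\Omega\setminus E^0})$. We obtain Theorem 2 with $\Omega\setminus E^0$ in place of $E^1$ in (a), with $f_e$ in (b), with $F^-$ in (c), and with $E^0$ in place of $E^1$ in (d).

## 6. Proof of Theorem 3

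We send a flow to a Cantor set through a tree of thin tubes, and bring it back through thick tubes around the same tree. The set $E$ is the union of the thin tubes.

**Parameters.** For $2^{-N/(N-1)}<\lambda<1/2$, put $a=2^{-N}\lambda^{1-N}<1$. As $\lambda$ decreases to $2^{-N/(N-1)}$, we have $a\to1$ and $2\lambda\to2^{-1/(N-1)}$. So we can fix $\lambda$ with
$$(2\lambda)^Na^{-p/(N-2)}<1.\tag{14}$$
Constants in this section may depend on $N,\lambda,p,q$. Put
$$b=\tfrac12-\lambda,\qquad\delta_0=\frac{b\lambda}8,\qquad\delta_k=\delta_0\Big(\frac{a^k}{(k+1)^2}\Big)^{1/(N-2)},\qquad\rho_k=\delta_k\lambda^k,\qquad R_k=\delta_0\lambda^k.$$

**The tree.** Consider the Cantor set in $[0,1]$ obtained by repeatedly keeping the two end intervals of relative length $\lambda$. Let $\Gamma$ be its $N$-th Cartesian power. Let $\mathcal Q_k$ be the family of $2^{Nk}$ cubes of side $\lambda^k$ in its construction. Write $x_Q$ for the centre of $Q$ and $\widehat Q$ for its parent.

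For $Q\in\mathcal Q_k$ with $k\ge1$, let $\gamma_Q:[0,1]\to\widehat Q$ be the constant-speed path from $x_{\widehat Q}$ to $x_Q$ made of two segments. The first segment changes the first $N-1$ coordinates, and the second changes the last coordinate. On each segment, some coordinate is the midpoint of an interval of generation $k-1$ or $k$. So $\operatorname{dist}(\gamma_Q,\Gamma)\ge b\lambda^k$.

Since $2R_{k-1}=b\lambda^k/4$, every point of the $2R_{k-1}$-neighbourhood of $\gamma_Q$ has distance comparable to $\lambda^k$ from $\Gamma$. These neighbourhoods, over all $Q$ and $k$, therefore have bounded overlap and are locally finite outside $\Gamma$.

**The set.** Let $U_Q$ be the open $2\rho_{k-1}$-neighbourhood of $\gamma_Q$, and let $E=\bigcup_QU_Q$. Since $\rho_k\le\rho_{k-1}\le C\rho_k$,
$$|U_Q|\le C\lambda^{Nk}\delta_k^{N-1},\qquad\operatorname{Per}(U_Q)\le C\lambda^k\rho_k^{N-2}\le C2^{-Nk}(k+1)^{-2}.$$
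Summing the perimeters shows that $E$ has finite perimeter.

**The fields.** Fix a standard mollifier $\eta$ supported in the unit ball. Let $(r_k)$ be either $(\rho_k)$ or $(R_k)$. For $Q\in\mathcal Q_k$ put $\eta_Q(y)=r_k^{-N}\eta((y-x_Q)/r_k)$. For the root cube, this is the same function $\eta_0$ for both sequences.

For $k\ge1$, write $\gamma=\gamma_Q$ and $r(t)=(1-t)r_{k-1}+tr_k$, and define
$$X_Q(y)=\int_0^1\frac1{r(t)^N}\,\eta\Big(\frac{y-\gamma(t)}{r(t)}\Big)\Big(\gamma'(t)+r'(t)\frac{y-\gamma(t)}{r(t)}\Big)\,dt.$$
This field is smooth and is supported within distance $r_{k-1}$ of $\gamma_Q$. A change of variables gives
$$\int X_Q\cdot\nabla\varphi=\int\eta(z)\int_0^1\frac d{dt}\varphi(\gamma(t)+r(t)z)\,dt\,dz.$$
Also $|r'|\le|\gamma'|$, and $\gamma$ spends time at most $4r_{k-1}/|\gamma'|$ in any ball of radius $r_{k-1}$. Hence
$$\operatorname{div}X_Q=\eta_{\widehat Q}-\eta_Q,\qquad|X_Q|\le Cr_k^{1-N}.$$

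Choose numbers $\kappa_Q$ such that the root has value $1$, the value at each cube is the sum of the values at its children, and $|\kappa_Q|\le(k+1)2^{-Nk}$ for $Q\in\mathcal Q_k$. Let $V$ and $W$ be the sums $\sum_Q\kappa_QX_Q$ formed with $(\rho_k)$ and $(R_k)$ respectively, and put
$$F=V-W.$$

A term of generation $k$ in $W$ is bounded by $C(k+1)a^k$. So the series for $W$ converges uniformly, $W$ is continuous, and $W=0$ on $\Gamma$.

A term of generation $k$ in $V$ is supported in $U_Q$ and is bounded by
$$C(k+1)a^k\delta_k^{1-N}\le C(k+1)^3/\delta_k.$$
By bounded overlap and (14),
$$\int|V|^p\le C\sum_k(2\lambda)^{Nk}(k+1)^{3p}\delta_k^{N-1-p}<\infty,$$
and the series for $V$ converges in $L^p$. Thus $F\in L^p$, $F$ is smooth outside $\Gamma$, and $F=-W$ outside $E$.

For either series, the sum up to generation $n$ has divergence $\eta_0-\sum_{Q\in\mathcal Q_n}\kappa_Q\eta_Q$. Since $r_n\sum_{\mathcal Q_n}|\kappa_Q|\to0$, we get
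$$\operatorname{div}V=\operatorname{div}W=\eta_0-\kappa,\qquad\kappa(\varphi)=\lim_{n\to\infty}\sum_{Q\in\mathcal Q_n}\kappa_Q\varphi(x_Q).$$
So $\operatorname{div}F=0$, and $\kappa$ is supported on $\Gamma$.

**Behaviour at $\Gamma$.** For $x\in\Gamma$, the ball $B(x,\lambda^n)$ meets no tube of generation $k<n-C$. It meets at most $C2^{N(k-n)}$ tubes of each later generation $k$. Hence, for $1\le q<N-1$,
$$\lambda^{-Nn}\int_{E\cap B(x,\lambda^n)}(1+|V|^q)\le C\sum_{k\ge n-C}(2\lambda)^{N(k-n)}(k+1)^{3q}\delta_k^{N-1-q}\longrightarrow0.$$
So $\Gamma\subset E^0$, and each point of $\Gamma$ is an $L^q$-Lebesgue point of $F$ with value $0$.

**The trace.** Since $V$ vanishes outside $E$,
$$-\int_EV\cdot\nabla\varphi=\int\varphi\eta_0-\kappa(\varphi).\tag{15}$$

For $W$, apply the classical Gauss–Green formula on $E$ to the smooth partial sums. For $Q\in\mathcal Q_n$, the ball $B(x_Q,R_n)$ meets only boundedly many tubes, all of generation within $C$ of $n$. So the bumps $\eta_Q$ of radius $R_n$ satisfy
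$$\sum_{Q\in\mathcal Q_n}|\kappa_Q|\int_E\eta_Q\le C(n+1)\delta_n^{N-1}\to0.$$
Since $\operatorname{spt}\eta_0\subset E$, passing to the limit gives
$$-\int_EW\cdot\nabla\varphi=\int\varphi\eta_0+\int\varphi\,W\cdot\nu_E\,dP.\tag{16}$$
Subtract (16) from (15), and use $F=-W$ on $\partial E$. This gives $T=(F\cdot\nu_E)P-\kappa$.

**The two choices of weights.** If $\kappa_Q=2^{-Nk}$, then $\kappa$ is a probability measure. Testing with a function equal to $1$ near $\overline E$ gives $\int F\cdot\nu_E\,dP=1$.

For the second choice, take $\kappa_Q=2^{-Nk}(1+\epsilon_1+\dots+\epsilon_k)$. Here $\epsilon_i=\pm1$ records whether the left or right interval was chosen in the first coordinate at step $i$. Test functions that are constant near each cube of $\mathcal Q_k$ show that the total variation of $\kappa$ is at least $\sum_{\mathcal Q_k}|\kappa_Q|$. This sum is the mean of $|1+\epsilon_1+\dots+\epsilon_k|$ over independent signs, which tends to infinity. So $\kappa$ is not a measure. ∎

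## 7. Two further examples

**Fields beyond criteria (1) and (2).** Let $E=(0,1)^N\Subset\Omega$. Fix a divergence-free field $v\in C_c^\infty((0,1)^N;\mathbb R^N)$ with $v_N\not\equiv0$. Take disjoint closed dyadic cubes $Q_j\subset(0,1)^{N-1}$, of side $\ell_j$, converging to a point $z\in(0,1)^{N-1}$ that lies in none of them. Take dyadic numbers $h_j\le\ell_j$ decreasing to $0$.

Tile $Q_j\times(h_{j+1}/4,h_j)$ by cubes of side $h_{j+1}/4$. On each cube put a translated and dilated copy of $j\ell_j^{1-N}v$. The resulting field $F$ is smooth except at $(z,0)$.

If the $h_j$ decrease fast enough, then $F$ is divergence-free, belongs to every $L^p$ with $p<\infty$, and has $L^{N-1}$ means tending to $0$ at $(z,0)$. Thus $Z_F=\emptyset$ and $F^+=0$. On the other hand, there is $c>0$ such that
$$\frac1r\int_{\{0<x_N<r\}}|F_N|\ge cj\qquad\text{for }h_{j+1}\le r\le h_j.$$
So (1) and (2) both fail. For the standard mollifications $u_k$ of $\chi_E$, the measures $2\chi_EF\cdot\nabla u_k$ have unbounded mass, so assertion (h) of [CTZ] fails too. These failures persist when any bounded divergence-measure field is added to $F$, while Theorems 1 and 2 still apply.

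**The capacity in (4) cannot be relaxed.** Let $K\subset\{x_N=0\}$ be compact and $\mathcal H^{N-1}$-null, with positive $W^{1,p'}$-capacity. By the dual definition of capacity [AH], $K$ carries a probability measure $\kappa$ with $\int|x-y|^{1-N}d\kappa(y)\in L^p_{\rm loc}$. The field
$$F(x)=\operatorname{sgn}(x_N)\int\frac{x-y}{|x-y|^N}\,d\kappa(y)$$
lies in $L^p_{\rm loc}$ and is locally bounded outside $K$, so $\Sigma_F\subset K$.

In each half-space, $F$ is divergence-free and $F_N$ is the Poisson integral of $\frac12N\omega_N\kappa$. Hence $\operatorname{div}F=0$ in $\mathbb R^N$. The trace of $F$ on a large upper half-ball has singular part $\frac12N\omega_N\kappa$, so (GG) fails although $\tau_F$ is integrable.
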